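\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=22cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tmu}{\tilde\mu_{\cG}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[The combined NLS on graphs: a proof by convexity]{Ground states for the
combined NLS energy on non-compact metric graphs: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

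\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pierotti and Soave on
ground states of prescribed mass for the NLS energy with a critical and a
subcritical focusing power on a non-compact metric graph. The proof rests on one
localization inequality, a consequence of the convexity of the nonlinearity as a
function of $u^2$. Three choices of cut-off functions give, in turn, coercivity
below the critical mass, unboundedness from the critical mass on, and compactness
of minimizing sequences. The first of these estimates also shortens the treatment
of a defocusing subcritical power.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the minimization of the NLS energy
\[
E_\alpha(u,\cG):=\int_{\cG}\left(\frac12|u'|^2-\frac16|u|^6-\frac{\alpha}{p}|u|^p\right),
\qquad 2<p<6,\quad \alpha\in\R,
\]
among functions of prescribed mass $\mu>0$, that is, with the problem
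\[
\cE_\alpha(\mu,\cG):=\inf_{u\in H^1_\mu(\cG)}E_\alpha(u,\cG),\qquad
H^1_\mu(\cG):=\left\{u\in H^1(\cG):\ \int_{\cG}u^2=\mu\right\}.
\]
Here $\cG$ is a \emph{non-compact metric graph}: it is connected, it has finitely
many edges, each a compact interval or a half-line, and at least one edge is a
half-line. The space $H^1(\cG)$ consists of the continuous functions on $\cG$
which are $H^1$ on each edge. We take them real valued, since passing to $|u|$
does not raise the energy. Minimizers are called \emph{ground states}. They are
profiles of standing waves for the Schr\"odinger equation with combined powers,
with Kirchhoff conditions at the vertices.

In Euclidean space, the dynamics of this equation was studied in \cite{TVZ}, and
its ground states in \cite{So}. On graphs, the theory for a single power is due to
R.~Adami, E.~Serra and P.~Tilli, see \cite{AST15,AST16} for subcritical powers and
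\cite{AST17} for the critical one. The combined problem was solved by D.~Pierotti
and N.~Soave \cite{PS}. Recently N.~Soave and L.~Villata \cite{SV} treated periodic
graphs, and answered two questions left open in \cite{PS}. Our purpose is to give
a simpler proof of the main theorem of \cite{PS}, and of its defocusing
counterpart.

\subsection{Statement of the main results}

The critical masses of the line and of the half-line are $\mu_\R=\pi\sqrt3/2$ and
$\mu_{\R^+}=\mu_\R/2$. A \emph{terminal point} of $\cG$ is a vertex of degree one
(points at infinity are not vertices). As in \cite{PS}, we put
\[
\tmu:=\mu_{\R^+}\ \text{ if $\cG$ has a terminal point},\qquad
\tmu:=\mu_\R\ \text{ otherwise}.
\]

\subsection*{Focusing perturbation: $\alpha>0$}

The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm: foc}
For every non-compact metric graph $\cG$, every $p\in(2,6)$ and every $\alpha>0$:
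\begin{itemize}
\item[($i$)] if $0<\mu<\tmu$, then $-\infty<\cE_\alpha(\mu,\cG)<0$;
\item[($ii$)] if $\mu\ge\tmu$, then $\cE_\alpha(\mu,\cG)=-\infty$;
\item[($iii$)] if $0<\mu<\tmu$ and $\cE_\alpha(\mu,\cG)<\cE_\alpha(\mu,\R)$, then
$\cE_\alpha(\mu,\cG)$ is attained.
\end{itemize}
\end{theorem}

In particular, for $\mu<\tmu$ a ground state exists as soon as
$E_\alpha(u,\cG)\le\cE_\alpha(\mu,\R)$ for some $u\in H^1_\mu(\cG)$: either $u$ is
a ground state, or ($iii$) applies. This is \cite[Corollary 1.2]{PS}.

In \cite{PS} each part has its own argument. Part ($i$) relies on the modified
Gagliardo--Nirenberg inequality \cite[Lemma 4.4]{AST17}, which has a long proof.
Part ($ii$) uses results of \cite{So,AST17} and an expansion of the energy of a
truncated soliton. For ($iii$), one shows that the level is continuous, strictly
decreasing and strictly subadditive in $\mu$, and that the constraint can be
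relaxed. Then dichotomy is excluded by the Brezis--Lieb lemma, and escape to
infinity by symmetric rearrangement.

Here all of this is replaced by one inequality. Cut $u\in H^1_\mu(\cG)$ into pieces
$\chi_ju$, where $\sum_j\chi_j^2=1$, and multiply each piece by a constant so as
to obtain a function $u_j$ of \emph{full mass $\mu$}. Then $u^2=\sum_jt_ju_j^2$ is
a convex combination, and Jensen's inequality gives (Lemma \ref{lem: loc})
\[
\sum_jt_jE_\alpha(u_j,\cG)\le E_\alpha(u,\cG)+\frac12\int_{\cG}u^2\sum_j|\chi_j'|^2.
\]
Cutting $\cG$ into the stars of its vertices gives the lower bound in ($i$).
Cutting a soliton in two gives ($ii$). Cutting the half-lines off $\cG$ gives
($iii$). No error comes from the nonlinear terms, and levels of different masses
are never compared. Besides basic facts on $H^1$, we only need the classical sharp
Gagliardo--Nirenberg inequality on $\R$, whose short proof is included.

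\begin{remark}
The ingredients have a long history. The identity we use for the kinetic energy is
the IMS formula, and comparing a level with a level at infinity by means of it is
familiar from Persson's theorem for linear operators, see \cite[Chapter 3]{CFKS}.
M.~Hofmann \cite{Ho} brought this method to nonlinear problems on graphs, where it
replaces rearrangements. His compactness theorem still requires continuity and
strict subadditivity of the level, and a splitting of Brezis--Lieb type. Patching
sharp local inequalities by a partition of unity and convexity in $u^2$ goes back
at least to T.~Aubin's work on Sobolev inequalities on manifolds \cite{Au}; see
also \cite{BVV} for IMS localization in Poincar\'e--Sobolev inequalities. Our
contribution is the observation that, once the pieces are given full mass,
localization alone proves the whole of Theorem \ref{thm: foc}.
\end{remark}

\subsection*{Defocusing perturbation: $\alpha<0$}

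Following \cite{AST17}, let $\mu_\cG:=\sqrt{3/C_6(\cG)}$, where $C_6(\cG)$ is the
least constant $C$ such that $\|u\|_6^6\le C\|u\|_2^4\|u'\|_2^2$ on $H^1(\cG)$.
Thus $\mu>\mu_\cG$ means exactly that $E_0(\cdot,\cG)$ takes a negative value on
$H^1_\mu(\cG)$.

\begin{theorem}[{\cite[Theorem 1.7]{PS}, \cite{SV}}]\label{thm: def}
For every non-compact metric graph $\cG$ and every $p\in(2,6)$:
\begin{itemize}
\item[($i$)] if $\mu>\tmu$, then $\cE_\alpha(\mu,\cG)=-\infty$ for all $\alpha<0$;
\item[($ii$)] if $\mu_\cG<\mu\le\tmu$, then there is
$\bar\alpha=\bar\alpha(p,\mu,\cG)\in(-\infty,0)$ such that $\cE_\alpha(\mu,\cG)$ is
\begin{itemize}
\item[($a$)] finite, negative and attained for $\bar\alpha<\alpha<0$;
\item[($b$)] zero and attained for $\alpha=\bar\alpha$;
\item[($c$)] zero and not attained for $\alpha<\bar\alpha$.
\end{itemize}
\end{itemize}
\end{theorem}

The existence of a ground state for $\alpha=\bar\alpha$, and the finiteness of
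$\bar\alpha$ when $\mu=\mu_\R$, are the two questions answered in \cite{SV}. In our
proof they follow from the same a priori estimate as the rest of ($ii$).

\subsection*{Structure of the paper}
Section \ref{sec: pre} contains the localization inequality and the lower bound
for $E_0$ that it implies. Theorem \ref{thm: foc} is proved in Section
\ref{sec: foc}, and Theorem \ref{thm: def} in Section \ref{sec: def}.

\section{Preliminaries}\label{sec: pre}

Adding vertices of degree two changes neither the problem nor $\tmu$. We add one
inside each self-loop and each half-line. Then $\cG$ has no self-loops, and every
vertex lies in the compact set $\cK$ formed by the bounded edges. We call
$\cH_1,\dots,\cH_N$ the half-lines and $\ell$ the length of the shortest edge, and
we set
\[
\Lambda:=\frac{\pi^2}{8\ell^2}.
\]
The symbol $\|u\|_q$ stands for the $L^q$ norm over the whole domain of $u$.
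Integrating the derivative of $|u|^{1+q/2}$ along a simple path from any point of
$\cG$ to infinity, we find
\begin{equation}\label{sup}
\|u\|_\infty^{1+q/2}\le\left(1+\frac q2\right)\|u\|_q^{q/2}\|u'\|_2
\qquad\text{for }u\in H^1(\cG),\ q\ge2.
\end{equation}

\subsection{The line and the half-line}

The sharp Gagliardo--Nirenberg inequality on $\R$, due to B.~Sz.-Nagy \cite{Na},
states that
\begin{equation}\label{GN R}
E_0(w,\R)\ge0\qquad\text{for all }w\in H^1(\R)\text{ with }\|w\|_2^2\le\mu_\R.
\end{equation}
It can be checked by the standard device of completing a square. By continuity we
may assume that $m:=\|w\|_2^2<\mu_\R$, that is, $m/\sqrt3<\pi/2$. Then
\[
a(x):=\frac1{\sqrt3}\tan\left(\frac{2}{\sqrt3}\int_{-\infty}^xw^2-\frac m{\sqrt3}\right)
\]
is bounded and $a'=2(a^2+\frac13)w^2$, so an integration by parts gives
$2E_0(w,\R)=\int_\R(w'+aw^3)^2\ge0$.

The soliton $\phi(x)=\sech^{1/2}(2x/\sqrt3)$ is even and satisfies
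$\int_\R\phi^2=2\int_\R\phi^6=\mu_\R$ and $3|\phi'|^2=\phi^2-\phi^6$, whence
$E_0(\phi,\R)=E_0(\phi,\R^+)=0$. Throughout the paper, $X:=\R^+$ if $\cG$ has a
terminal point, and $X:=\R$ otherwise. In both cases $\phi$ has mass $\tmu$ on $X$,
and therefore
\begin{equation}\label{psi}
\psi:=\sqrt{\mu/\tmu}\;\phi\in H^1_\mu(X),\qquad
E_0(\psi,X)=\frac12\left(1-\frac{\mu^2}{\tmu^2}\right)\int_X|\psi'|^2.
\end{equation}
On $Y=\R$ or $Y=\R^+$, the dilations $w_\lambda(x):=\sqrt\lambda\,w(\lambda x)$
preserve the mass, and
\begin{equation}\label{scaling}
E_\alpha(w_\lambda,Y)=\lambda^2E_0(w,Y)-\frac\alpha p\lambda^{\frac{p-2}2}\|w\|_p^p,
\qquad\text{where }0<\frac{p-2}{2}<2.
\end{equation}
Take $w\in C^\infty_c(0,+\infty)$ of mass $\mu$, place $w_\lambda$ on $\cH_1$, and
let $\lambda\to0^+$. This shows that
\begin{equation}\label{sign}
\cE_\alpha(\mu,\cG)\le0\ \text{ for every }\alpha\in\R,\qquad
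\cE_\alpha(\mu,\cG)<0\ \text{ for }\alpha>0.
\end{equation}

\subsection{The localization inequality}

The next lemma holds on any graph, in particular on $X$.

\begin{lemma}\label{lem: loc}
Let $\alpha\ge0$ and $u\in H^1_\mu(\cG)$, and let $\chi_j$ be finitely many
Lipschitz functions on $\cG$ with $\sum_j\chi_j^2=1$. Discarding the indices for
which $\chi_ju\equiv0$, define the \emph{weights} $t_j$ and the \emph{pieces} $u_j$
of $u$ by
\[
t_j:=\frac1\mu\int_\cG\chi_j^2u^2,\qquad u_j:=\frac{\chi_ju}{\sqrt{t_j}}\in H^1_\mu(\cG).
\]
Then $\sum_jt_j=1$, and
\begin{equation}\label{loc}
\sum_jt_jE_\alpha(u_j,\cG)\le E_\alpha(u,\cG)+\frac12\int_{\cG}u^2\sum_j|\chi_j'|^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_j\chi_j^2=1$ and $\sum_j\chi_j\chi_j'=0$, we have $\sum_jt_j=1$ and,
almost everywhere,
\[
\sum_jt_ju_j^2=u^2,\qquad\sum_jt_j|u_j'|^2=|u'|^2+u^2\sum_j|\chi_j'|^2.
\]
The function $f(s)=\frac16s^3+\frac\alpha ps^{p/2}$ is convex on $[0,+\infty)$, so
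the first identity gives $f(u^2)\le\sum_jt_jf(u_j^2)$. As
$E_\alpha(u,\cG)=\int_\cG\big(\frac12|u'|^2-f(u^2)\big)$, it remains to integrate.
\end{proof}

All our cut-off functions are built from one pair. For $L>0$ and $x\in[0,L]$, let
\[
c_L(x):=\cos\frac{\pi x}{2L},\qquad s_L(x):=\sin\frac{\pi x}{2L}=c_L(L-x),
\]
and extend both functions continuously to $\R$ by constants. Then
\begin{equation}\label{cs}
c_L^2+s_L^2=1,\qquad\frac12\left(|c_L'|^2+|s_L'|^2\right)\le\frac{\pi^2}{8L^2}.
\end{equation}

\subsection{A lower bound for the critical energy}

The first application of Lemma \ref{lem: loc} takes the place of the modified
Gagliardo--Nirenberg inequality.

\begin{lemma}\label{lem: lower}
If $u\in H^1(\cG)$ has mass $\mu\le\tmu$, then
\[
E_0(u,\cG)\ge\frac12\left(1-\frac{\mu^2}{\tmu^2}\right)\|u'\|_2^2-\Lambda\int_\cK u^2.
\]
\end{lemma}

\begin{proof}
Suppose first that $\mu=\tmu$. For each vertex $\vv$, define $\chi_\vv$ as $c_L$ on
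each edge at $\vv$ of finite length $L$ (with $x=0$ at $\vv$), as $1$ on each
half-line at $\vv$, and as $0$ elsewhere. On a bounded edge, the two endpoints
contribute $c_L$ and $s_L$. Hence $\sum_\vv\chi_\vv^2=1$, and \eqref{loc} and
\eqref{cs} give
\[
\sum_\vv t_\vv E_0(u_\vv,\cG)\le E_0(u,\cG)+\Lambda\int_\cK u^2.
\]
So it is enough to show that $E_0(u_\vv,\cG)\ge0$. The piece $u_\vv$ is supported on
the $d$ edges at $\vv$, and vanishes at their other ends. Its restrictions to these
edges, extended by zero, are functions $w_1,\dots,w_d\in H^1(\R^+)$ which agree at
$0$. Put $w_{d+1}:=w_1$, and join $w_i$ and $w_{i+1}$ back to back to form
$z_i\in H^1(\R)$. If $d\ge2$, the mass of $z_i$ is at most $\tmu\le\mu_\R$. If $d=1$,
then $\vv$ is a terminal point, and the mass of $z_1$ is $2\tmu=\mu_\R$. In either
case \eqref{GN R} yields
\[
2E_0(u_\vv,\cG)=\sum_{i=1}^dE_0(z_i,\R)\ge0.
\]

If $0<\mu<\tmu$, the case just proved, applied to $\sqrt{\tmu/\mu}\,u$, reads
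\[
\frac16\|u\|_6^6\le\frac{\mu^2}{\tmu^2}\left(\frac12\|u'\|_2^2+\Lambda\int_\cK u^2\right),
\]
which implies the statement. The case $\mu=0$ is trivial.
\end{proof}

\section{Proof of the main theorem in the focusing case $\alpha>0$}\label{sec: foc}

We begin with the value of the level.

\begin{proof}[Proof of Theorem \ref{thm: foc}-($i$)]
The level is negative by \eqref{sign}. For $u\in H^1_\mu(\cG)$ we have
$\|u\|_p^p\le\mu\|u\|_\infty^{p-2}$, so Lemma \ref{lem: lower} and \eqref{sup} with
$q=2$ give
\begin{equation}\label{coercive}
E_\alpha(u,\cG)\ge\frac12\left(1-\frac{\mu^2}{\tmu^2}\right)\|u'\|_2^2-\Lambda\mu
-\frac{\alpha\mu}{p}\big(2\sqrt\mu\,\|u'\|_2\big)^{\frac{p-2}2}.
\end{equation}
Since $\mu<\tmu$ and $p<6$, the right hand side is bounded below, and tends to
$+\infty$ with $\|u'\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: foc}-($ii$)]
Let $\psi$ be as in \eqref{psi}, so that $E_0(\psi,X)\le0$. We apply Lemma
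\ref{lem: loc} on $X$ to $\psi_\lambda$, with the cut-off functions $s_\ell$ and
$c_\ell$. The first piece vanishes for $x\le0$, so it can be placed on $\cH_1$. The
second vanishes for $x\ge\ell$. If $X=\R$, it can be placed on $\cH_1$ after the
reflection $x\mapsto\ell-x$. If $X=\R^+$, it can be placed on the edge at a terminal
point, with $x=0$ at that point. Thus each piece, extended by zero, becomes an
element of $H^1_\mu(\cG)$, and so has energy at least $\cE_\alpha(\mu,\cG)$. By
\eqref{loc}, \eqref{cs} and \eqref{scaling},
\[
\cE_\alpha(\mu,\cG)\le E_\alpha(\psi_\lambda,X)+\Lambda\mu
\le-\frac\alpha p\lambda^{\frac{p-2}2}\int_X\psi^p+\Lambda\mu\to-\infty
\qquad\text{as }\lambda\to+\infty.\qedhere
\]
\end{proof}

Existence follows from an explicit bound on the mass which lies outside the compact
set $\cK_R:=\{x\in\cG:\dist(x,\cK)\le R\}$.

\begin{lemma}\label{lem: tight}
Let $\alpha>0$ and $0<\mu<\tmu$, and suppose that
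$\delta:=\cE_\alpha(\mu,\R)-\cE_\alpha(\mu,\cG)>0$. Then, for every
$u\in H^1_\mu(\cG)$ and every $R>0$,
\[
\frac\delta\mu\int_{\cG\setminus\cK_R}u^2\le
E_\alpha(u,\cG)-\cE_\alpha(\mu,\cG)+\frac{\pi^2\mu}{8R^2}.
\]
\end{lemma}

\begin{proof}
Both levels are finite by part ($i$). Let $\chi_0$ be $1$ on $\cK$ and $c_R$ on each
half-line. For $j=1,\dots,N$, let $\chi_j$ be $s_R$ on $\cH_j$ and $0$ elsewhere.
The piece $u_0$ has energy at least $\cE_\alpha(\mu,\cG)$. For $j\ge1$, the piece
$u_j$ is supported on $\cH_j$ and vanishes at its origin. It thus extends by zero to
an element of $H^1_\mu(\R)$, and has energy at least $\cE_\alpha(\mu,\cG)+\delta$.
By \eqref{loc} and \eqref{cs},
\[
\cE_\alpha(\mu,\cG)+\delta\sum_{j\ge1}t_j\le E_\alpha(u,\cG)+\frac{\pi^2\mu}{8R^2}.
\]
Finally $\mu\sum_{j\ge1}t_j\ge\int_{\cG\setminus\cK_R}u^2$, because $\chi_0=0$
outside $\cK_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: foc}-($iii$)]
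A minimizing sequence $\{u_n\}$ is bounded in $H^1(\cG)$ by \eqref{coercive}. Along
a subsequence, $u_n\to u$ weakly in $H^1(\cG)$ and uniformly on each $\cK_R$. By
Lemma \ref{lem: tight},
\[
\mu\ge\int_\cG u^2\ge\lim_n\int_{\cK_R}u_n^2\ge\mu-\frac{\pi^2\mu^2}{8\delta R^2}
\qquad\text{for every }R>0.
\]
Hence $u$ has mass $\mu$, and $u_n\to u$ in $L^2(\cG)$. The sequence is bounded in
$L^\infty(\cG)$, so it converges in $L^p(\cG)$ and $L^6(\cG)$ as well. Since
$\|u'\|_2\le\liminf_n\|u_n'\|_2$, we conclude that
$E_\alpha(u,\cG)\le\cE_\alpha(\mu,\cG)$, and $u$ is a ground state.
\end{proof}

\begin{remark}
In the proof of ($iii$), the nonlinearity enters only through coercivity and the
convexity of $f$. With $f(s)=s^{p/2}/p$, the same lines prove the existence
criterion for a single subcritical power \cite[Theorem 3.3]{AST16}.
\end{remark}

\section{Proof of the main theorem in the defocusing case $\alpha<0$}\label{sec: def}

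\begin{proof}[Proof of Theorem \ref{thm: def}-($i$)]
This is the scaling argument of \cite{AST17,PS}. By \eqref{psi} and density, there
is a compactly supported $w\in H^1_\mu(X)$ with $E_0(w,X)<0$. For large $\lambda$,
we can place $w_\lambda$ on the edge at a terminal point if $X=\R^+$, and inside
$\cH_1$ if $X=\R$. Its energy tends to $-\infty$ by \eqref{scaling}.
\end{proof}

For $\alpha<0$ the nonlinearity is no longer convex in $u^2$, but Lemma
\ref{lem: lower} is still available. It shows that functions of non-positive energy
can neither concentrate nor leave $\cK$.

\begin{lemma}\label{lem: apriori}
Let $0<\mu\le\tmu$ and $\beta<0$. The set
$S_\beta:=\{u\in H^1_\mu(\cG):E_\beta(u,\cG)\le0\}$ is bounded in $H^1(\cG)$, and
\begin{equation}\label{core}
|\beta|^{\frac4{6-p}}\le18\Lambda\int_\cK u^2\qquad\text{for every }u\in S_\beta.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in S_\beta$, $M:=\|u\|_\infty$ and $P:=\|u\|_p^p$. From
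\[
\frac12\|u'\|_2^2+\frac{|\beta|}pP\le\frac16\|u\|_6^6\le\frac16M^{6-p}P
\]
we get $|\beta|\le M^{6-p}$ and $\|u'\|_2^2\le\frac13M^{6-p}P$. The second bound and
\eqref{sup} with $q=p$ give $M^{p+2}\le\frac{16}3M^{6-p}P^2$, hence $M^{p-2}\le3P$.
Moreover $\frac{|\beta|}pP\le-E_0(u,\cG)\le\Lambda\int_\cK u^2$ by Lemma
\ref{lem: lower}. Altogether,
\[
|\beta|^{\frac{p-2}{6-p}}\le M^{p-2}\le3P\le\frac{18\Lambda}{|\beta|}\int_\cK u^2
\le\frac{18\Lambda\mu}{|\beta|}.
\]
This proves \eqref{core}. It also bounds $M$ and $P$, and therefore $\|u'\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: def}-($ii$)]
For $u\in H^1_\mu(\cG)$, write
\[
E_\alpha(u,\cG)=\frac{\|u\|_p^p}p\big(Q(u)-\alpha\big),\qquad
Q(u):=\frac{p\,E_0(u,\cG)}{\|u\|_p^p},
\]
and let $\bar\alpha$ be the infimum of $Q$ on $H^1_\mu(\cG)$. It is negative because
$\mu>\mu_\cG$. It is finite because, by \eqref{core}, the set
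$S_\beta=\{Q\le\beta\}$ is empty when $|\beta|^{4/(6-p)}>18\Lambda\mu$. In view of
\eqref{sign}, the level $\cE_\alpha(\mu,\cG)$ is negative for $\alpha>\bar\alpha$,
zero for $\alpha\le\bar\alpha$, and not attained for $\alpha<\bar\alpha$.

It remains to find a ground state for $\alpha\in[\bar\alpha,0)$. There is a
minimizing sequence $\{u_n\}$ contained in $S_{\alpha/2}$. Indeed, if
$\alpha>\bar\alpha$, any minimizing sequence eventually lies in
$S_\alpha\subset S_{\alpha/2}$. If $\alpha=\bar\alpha$, we take $u_n\in S_{\alpha/2}$
with $Q(u_n)\to\bar\alpha$, and $E_\alpha(u_n,\cG)\to0$ because $S_{\alpha/2}$ is
bounded. By Lemma \ref{lem: apriori}, along a subsequence $u_n\weak u$ in
$H^1(\cG)$, the convergence is uniform on compact sets, and $u\not\equiv0$.

We conclude as in \cite[Lemma 4.2]{PS}. Let $m:=\|u\|_2^2\in(0,\mu]$. Since
$\|u_n-u\|_2^2\to\mu-m<\tmu$, Lemma \ref{lem: lower} gives, for large $n$,
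\[
E_\alpha(u_n-u,\cG)\ge E_0(u_n-u,\cG)\ge-\Lambda\int_\cK(u_n-u)^2\to0.
\]
The Brezis--Lieb lemma \cite{BL} states that
$\|u_n\|_q^q=\|u\|_q^q+\|u_n-u\|_q^q+o(1)$ whenever $\{u_n\}$ is bounded in $L^q$ and
converges to $u$ almost everywhere. Using it for $q=p$ and $q=6$, and weak
convergence for the kinetic term, we obtain
$E_\alpha(u_n,\cG)=E_\alpha(u,\cG)+E_\alpha(u_n-u,\cG)+o(1)$. Hence
$E_\alpha(u,\cG)\le\cE_\alpha(\mu,\cG)\le0$. If $\theta:=\sqrt{\mu/m}$ were larger
than $1$, then, as $\alpha<0$ and $p<6$, the function $\theta u\in H^1_\mu(\cG)$
would satisfy
\[
E_\alpha(\theta u,\cG)<\theta^6E_\alpha(u,\cG)\le\cE_\alpha(\mu,\cG),
\]
which is impossible. So $m=\mu$, and $u$ is a ground state.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST15} R.~Adami, E.~Serra and P.~Tilli.
NLS ground states on graphs.
\emph{Calc. Var. Partial Differential Equations}, 54:743--761, 2015.

\bibitem{AST16} R.~Adami, E.~Serra and P.~Tilli.
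Threshold phenomena and existence results for NLS ground states on metric graphs.
\emph{J. Funct. Anal.}, 271:201--223, 2016.

\bibitem{AST17} R.~Adami, E.~Serra and P.~Tilli.
Negative energy ground states for the $L^2$-critical NLSE on metric graphs.
\emph{Comm. Math. Phys.}, 352:387--406, 2017.

\bibitem{Au} T.~Aubin.
Probl\`emes isop\'erim\'etriques et espaces de Sobolev.
\emph{J. Differential Geom.}, 11:573--598, 1976.

\bibitem{BVV} R.~D.~Benguria, C.~Vallejos and H.~Van Den Bosch.
Existence and non-existence of minimizers for Poincar\'e--Sobolev inequalities.
arXiv:1810.05698, 2018.

\bibitem{BL} H.~Brezis and E.~Lieb.
A relation between pointwise convergence of functions and convergence of functionals.
\emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon.
\emph{Schr\"odinger Operators, with Application to Quantum Mechanics and Global
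Geometry}. Springer, Berlin, 1987.

\bibitem{Ho} M.~Hofmann.
An existence theory for nonlinear equations on metric graphs via energy methods.
arXiv:1909.07856, 2019.

\bibitem{PS} D.~Pierotti and N.~Soave.
Ground states for the NLS equation with combined nonlinearities on noncompact metric
graphs. \emph{SIAM J. Math. Anal.}, 54:768--790, 2022.
Statements are numbered as in arXiv:2011.00276.

\bibitem{So} N.~Soave.
Normalized ground states for the NLS equation with combined nonlinearities.
\emph{J. Differential Equations}, 269:6941--6987, 2020.

\bibitem{SV} N.~Soave and L.~Villata.
Ground states for the NLS equation with combined nonlinearity on periodic metric
graphs. arXiv:2602.01336, 2026.

\bibitem{Na} B.~Sz.-Nagy.
\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung.
\emph{Acta Sci. Math. (Szeged)}, 10:64--74, 1941.

\bibitem{TVZ} T.~Tao, M.~Visan and X.~Zhang.
The nonlinear Schr\"odinger equation with combined power-type nonlinearities.
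\emph{Comm. Partial Differential Equations}, 32:1281--1343, 2007.

\end{thebibliography}

\end{document}
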